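# Maximal Core Enhancement of the Earth Effect and Total Neutrino Conversion for an Arbitrary Earth Density Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutrino oscillation length resonance and the related effect of total neutrino conversion have been derived analytically for a mantle and a core of constant densities. We remove this restriction. For any spherically symmetric Earth we obtain a sharp upper bound on the $\nu_2\to\nu_e$ and flavour transition probabilities. For any number of layers we find the exact maximum, the necessary and sufficient condition for total conversion, and the possible values of all local maxima. We then fix the Earth and the mixing angle and derive a lower bound on the number of total conversion points in the energy–Nadir angle plane. These points survive in exact three-flavour evolution. At the measured oscillation parameters, for either mass ordering and for every Earth model in a class containing PREM, the $\nu_e$ survival probability vanishes exactly at three or more points. The same holds for the $\nu_1\to\nu_e$ probability.

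## 1. Introduction

We prove here that the enhancement of neutrino transitions in a spherically symmetric Earth is controlled by the total variation of the mixing angle in matter along the trajectory. This gives the largest enhancement that a given range of densities can produce. It also shows that total conversion must occur in a realistic Earth, with the measured parameters and all three flavours retained.

Petcov [1] calculated the probability $P_{e2}$ of the $\nu_2\to\nu_e$ transition for a mantle and a core of constant densities, with mixing angles in matter $\theta'_m$ and $\theta''_m$. When the oscillation phases in both are odd multiples of $\pi$, this probability can have a maximum,

$$P_{e2}=\sin^2(2\theta''_m-4\theta'_m+\theta),\tag{1}$$

which he called the neutrino oscillation length resonance. The flavour analogue of (1) appears in [2], and the effect was interpreted as a parametric resonance in [3]. Chizhov and Petcov [4] treated the widths as free variables and found all maxima for two and three layers, including those of total conversion.

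For realistic profiles, Akhmedov, Maltoni and Smirnov [5] formulated generalized amplitude and phase conditions and located the peaks numerically. For the 1–2 mixing, with $\theta_{13}=0$, they found three MSW peaks and a parametric peak [6]. We know of no extension of the classification in [4] to more layers. Nor do we know of a proof that the conditions of [5] have solutions for a realistic Earth, or that the conversion stays total when the third neutrino is included. These are the questions answered below.

We describe the Earth by the potential $V(r)=\sqrt2G_FN_e(r)$. It may be any positive function of bounded variation, with surface limit $V_s>0$. A trajectory with Nadir angle $h$ has length $2R_\oplus\cos h$, and its profile is symmetric about the midpoint. We write $\Phi(h)=\int V\,dx$ for the integral along it.

Until Section 2.3 we assume two-neutrino mixing, $\nu_e=\cos\theta\,\nu_1+\sin\theta\,\nu_2$, with $0<\theta<\pi/2$ and $\Delta\equiv\Delta m^2/2E>0$. All numbers in the paper come from evaluating elementary expressions. No numerical solution of the evolution equation is used.

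## 2. Transitions of Neutrinos in a Symmetric Medium of Arbitrary Density

Put $k=\Delta\cos2\theta$ and $g=\Delta\sin2\theta$. In the flavour basis the traceless Hamiltonian is

$$H=\tfrac12\big[g\sigma_x+(V-k)\sigma_z\big]=\tfrac12\,\omega\,\mathbf n\cdot\boldsymbol\sigma,\qquad \mathbf n=(\sin\vartheta,0,-\cos\vartheta).\tag{2}$$

Here $\omega\cos\vartheta=k-V$ and $\omega\sin\vartheta=g$. Thus $\vartheta=2\theta_m$ is twice the mixing angle in matter. It increases with $V$ and lies in $(2\theta,\pi)$. We denote its surface value by $\vartheta_s$. A trajectory is characterized by

$$\phi=\int\omega\,dx\quad\text{(whole trajectory)},\qquad \Gamma=\int|d\vartheta|\quad\text{(midpoint to surface)}.\tag{3}$$

Density jumps inside the Earth are included in $\Gamma$.

Let $S(t)$ be the evolution matrix across the central segment of half-length $t$. By symmetry $i\,dS/dt=HS+SH$, with $S(0)=1$. Writing $S=u-i\,\mathbf v\cdot\boldsymbol\sigma$, we get

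$$du/dt=-\omega\,\mathbf n\cdot\mathbf v,\qquad d\mathbf v/dt=\omega u\,\mathbf n .$$

Hence $v_y=0$, as is well known for symmetric profiles [5], and $(u,\mathbf v)$ moves on a unit two-sphere. Let $\mathbf m=\partial\mathbf n/\partial\vartheta=(\cos\vartheta,0,\sin\vartheta)$, and introduce a latitude $\lambda$ and a longitude $\chi$ by

$$u=\cos\lambda\cos\chi,\qquad \mathbf v=\cos\lambda\sin\chi\;\mathbf n+\sin\lambda\;\mathbf m .\tag{4}$$

At the midpoint $\lambda=\chi=0$. In a uniform layer the point moves along a parallel. A change of $\vartheta$ turns the polar axis $\mathbf m$ and leaves the point fixed. Differentiating (4) gives

$$d\lambda=-\sin\chi\,d\vartheta,\qquad d\chi=\omega\,dt+\tan\lambda\cos\chi\,d\vartheta .\tag{5}$$

We treat two channels together. Let $F$ be the amplitude for the state $(\cos\tau,-\sin\tau)$ to be detected as $\nu_e$, and let $P=1-|F|^2$. For $\tau=\theta$ the initial state is $\nu_1$ and $P=P_{e2}$. For $\tau=0$ it is $\nu_e$, and $P$ is the flavour transition probability. With $\lambda$ and $\chi$ evaluated at the surface, (4) gives the exact expression

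$$F=\cos\tau\cos\lambda\cos\chi+i\,(\cos\alpha\cos\lambda\sin\chi-\sin\alpha\sin\lambda),\qquad \alpha\equiv\vartheta_s-\tau .\tag{6}$$

Since $\tau<\alpha<\pi-\tau$, we have $\cos^2\alpha<\cos^2\tau$. At fixed $|\lambda|<\pi/2$, $|F|^2$ is therefore a strictly concave quadratic function of $\sin\chi$. Its minimum is at $\sin\chi=\pm1$, so

$$|F|\ \ge\ \min_\pm|\cos(\alpha\pm\lambda)|,\qquad\text{with}\quad |F|=|\cos(\alpha\pm\lambda)|\ \text{ at }\ \sin\chi=\pm1 .\tag{7}$$

At $|\lambda|=\pi/2$ this follows directly from (6).

Everything below rests on two inequalities. For every profile,

$$|\lambda|\le\Gamma ,\tag{8}$$

and if $\Gamma<\pi/2$, then

$$\Big|\chi-\frac\phi2\Big|\ \le\ \beta(\Gamma)\equiv\frac\pi2-\sqrt{\frac{\pi^2}{4}-\Gamma^2}.\tag{9}$$

It suffices to prove them for step profiles. Indeed, a profile of bounded variation is an $L^1$ limit of step profiles with the same $V_s$ and no larger $\Gamma$, and $S$ and $\phi$ converge in this limit. At each step we let $\vartheta$ turn continuously at fixed $t$.

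Inequality (8) holds because the latitude of a fixed point changes by no more than the angle through which the pole moves.

For (9), use the accumulated variation $s\in[0,\Gamma]$ as a parameter, and put $\xi(s)=\int_0^s|d\lambda|$. Then $|\lambda|\le\xi\le s<\pi/2$ and $|\cos\chi|=(1-\xi'^2)^{1/2}$. By (5),

$$|\chi-\phi/2|\le J\equiv\int_0^\Gamma\tan\xi\,\sqrt{1-\xi'^2}\;ds .$$

On an auxiliary unit sphere, draw the curve with latitude $\xi(s)$ and longitude $\psi(s)$, where $\psi(0)=0$ and $\psi'=(1-\xi'^2)^{1/2}/\cos\xi$. It starts on the equator, has length $\Gamma$, and both its coordinates are non-decreasing. The area between the curve and the equator is $\int\sin\xi\,d\psi=J$. Being shorter than $\pi/2$, the curve stays in the open hemisphere centred on its starting point. Hence $J\le\psi(\Gamma)<\pi/2$.

Now reflect this area in the equator and in the meridian $\psi=\psi(\Gamma)$. The result is a region of area $4J$ with perimeter at most $4\Gamma$. The spherical isoperimetric inequality [7] states that a region of area $\mathcal A$ bounded by a simple closed curve of length $\ell$ satisfies $\ell^2\ge\mathcal A(4\pi-\mathcal A)$. Therefore $\Gamma^2\ge J(\pi-J)$. Together with $J<\pi/2$, this gives (9).

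The correction to $\phi/2$ is a geometric phase. The idea of bounding such phases isoperimetrically is due to Montgomery, and was developed in [8].

### 2.1 The Maximal Enhancement of the Earth Effect

Consider a trajectory crossing $N$ uniform shells, that is, $2N-1$ layers. Number the shells outward, and suppose that neighbouring shells have different densities. Define

$$\gamma_l=\min\big(|\vartheta_{l+1}-\vartheta_l|,\ \pi-|\vartheta_{l+1}-\vartheta_l|\big),\qquad \Lambda=\min\Big(\frac\pi2,\ \sum_{l=1}^{N-1}\gamma_l\Big).\tag{10}$$

As in [1,4], the widths are regarded as independent variables.

**Result 1.** *(a) For every symmetric profile,*

$$P\le\max_{|\mu|\le\Gamma}\ \sin^2(\alpha+\mu).\tag{11}$$

*(b) For $N$ shells, the maximum of $P$ over the widths is $\max_{|\mu|\le\Lambda}\sin^2(\alpha+\mu)$. Total conversion is possible if and only if $|\cos\alpha|\le\sin\Lambda$.*

*(c) Suppose that no partial sum $\gamma_1+\dots+\gamma_l$ equals $\pi/2$. Then every local maximum of $P$ over the widths has one of the values $1$, $\sin^2(\alpha+\Lambda)$, $\sin^2(\alpha-\Lambda)$.*

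Part (a) follows from (7) and (8).

For (b), let $B_l$ be the set of points $(u,\mathbf v)$ that can be reached with the first $l$ shells. We claim that $B_l$ is the band $|\lambda|\le\Lambda_l$ in the coordinates of shell $l$, where $\Lambda_l=\min(\pi/2,\gamma_1+\dots+\gamma_{l-1})$.

The set $B_1$ is the equator. The polar axes of shells $l$ and $l+1$, viewed as lines, make the angle $\gamma_l$. So the new latitude takes exactly the values in $[-\Lambda_{l+1},\Lambda_{l+1}]$ on $B_l$. The width of shell $l+1$ then makes the longitude arbitrary. This proves the claim, and (b) follows from (7).

For (c), we first show by induction that the map from the first $l$ phases onto $B_l$ is open. This is clear for $l=1$. The next phase moves a point of $B_l$ along its new parallel, so openness persists at interior points of $B_l$.

The new poles have old latitudes $\pm(\pi/2-\gamma_l)$, and by assumption they do not lie on an edge of $B_l$. At an edge point, openness therefore persists unless the new latitude has a local extremum on $B_l$ that is not global. Such an extremum would be a local minimum of the distance to a new pole.

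Along an edge, this distance is locally minimal only on the meridian of that pole. It can be decreased further by moving into the band, unless the pole lies beyond that edge. In the latter case the point is the global minimum. This completes the induction.

A local maximum over the widths thus gives a local maximum of $P$ on the band $B_N$. By (6), $|F|^2$ is a non-negative quadratic form in $(u,\mathbf v)$ that vanishes somewhere on the sphere. A local minimum of a quadratic form on a sphere is global, so $P=1$ at an interior maximum. On an edge, strict concavity forces $\sin\chi=\pm1$, and (7) gives $P=\sin^2(\alpha\pm\Lambda)$. This proves (c).

For $N=2$ the two edge values are the resonance value (1) and the core MSW value $\sin^2(2\theta''_m-\theta)$. The condition in (b) becomes

$$\cos(2\theta''_m-\tau)\,\cos(2\theta''_m-4\theta'_m+\tau)\le0,$$

which is the total conversion region of [4]. Result 1 shows that no further type of maximum appears for any number of shells. Related triangle inequalities for compound potential barriers are given in [9].

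Suppose now that $V$ decreases outward in any manner, from $V_c$ to $V_s$. Let $\vartheta_c$ correspond to $V_c$. Then $\Gamma\le\vartheta_c-\vartheta_s$, and

$$P_{e2}\le\max\big\{\sin^2y:\ 2\vartheta_s-\vartheta_c-\theta\le y\le\vartheta_c-\theta\big\}.\tag{12}$$

By (b), three layers attain this bound if $\vartheta_c-\vartheta_s\le\pi/2$. Otherwise the bound equals 1. It is then attained by five layers, with an intermediate shell at $\vartheta=(\vartheta_c+\vartheta_s)/2$.

The second case includes the whole regime $2\theta''_m-4\theta'_m+\theta>\pi/2$, in which (1) is a maximum of the three-layer model. There, one additional shell of suitable density raises the maximum to 1.

For $\Delta\ge V_c$, which holds for solar neutrinos at the measured $\Delta m^2_{21}$, we have $\cos(\vartheta_c-\theta)=(\Delta-V_c)\cos\theta/\omega\ge0$. Then (12) reduces to

$$P_{e2}-\sin^2\theta\le(V_c/\Delta)\sin^2\vartheta_c .$$

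In this regime no outward-decreasing profile regenerates more $\nu_e$ than the best uniform layer of the central density.

### 2.2 Total Conversion at Fixed Mixing Angle

In the actual Earth the widths cannot be adjusted, and $\theta$ is fixed. Only $E$ and $h$ can vary. Total conversion is nevertheless unavoidable.

**Result 2.** *Let $V$ decrease outward from $V_c$ to $V_s$, put $q=V_c/V_s$, and suppose that*

$$\Gamma_0\equiv2\arctan\Big(\frac{\sqrt q-1}{\sqrt q+1}\,\cot\theta\Big)<\frac\pi2 .\tag{13}$$

*Then each integer $j\ge1$ with*

$$(2j-1)\pi<\Phi(0)\sin2\theta-2\beta(\Gamma_0)\tag{14}$$

*gives a different point $(E,h)$ at which $P_{e2}=1$. For $\theta<\pi/4$ the same holds for the flavour transition probability. For a non-monotonic $V$ the statement holds with $\Gamma_0=\frac12\cot\theta\int|d\ln V|$, integrated along a radius, provided that $\Gamma_0<\pi/2$.*

We prove a stronger criterion, which tolerates a perturbation of the amplitude and will be needed for three flavours.

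Consider the rectangle $\Delta_a\le\Delta\le\Delta_b$, $h_0\le h\le\pi/2$. The potential may also depend continuously on $\Delta$. Assume that $\Gamma\le\Gamma_0<\pi/2$ on the rectangle. Let $\mathcal E(\Delta,h)$ be any continuous complex function with $|\mathcal E|\le\epsilon<\cos\tau\cos\Gamma_0$. Suppose that

$$\alpha-\Gamma>\frac\pi2+\arcsin\epsilon\ \ \text{ at }\Delta=\Delta_a,\qquad \alpha+\Gamma<\frac\pi2-\arcsin\epsilon\ \ \text{ at }\Delta=\Delta_b,\tag{15}$$

$$\frac\phi2>\Big(K-\frac12\Big)\pi+\beta(\Gamma_0)+\arcsin\frac{\epsilon}{\cos\tau\cos\Gamma_0}\quad\text{at }h=h_0 .\tag{16}$$

*Then $F+\mathcal E$ has at least $K$ distinct zeros in the rectangle.*

To see this, note that the profile along the chord varies continuously in $L^1$ with $(\Delta,h)$. So $S$, $\phi$ and $\lambda$ are continuous. The longitude $\chi$ is continuous too, since by (9) it is the determination lying within $\beta(\Gamma_0)<\pi/2$ of $\phi/2$.

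Write $F(\lambda,\chi)$ for the function (6). Fix $j\le K$, put $\sigma=(-1)^{j-1}$, and define

$$\chi_j=\Big(j-\frac12\Big)\pi+\sigma\arcsin\frac{{\rm Re}\,\mathcal E}{\cos\tau\cos\lambda},\qquad f_1=\chi-\chi_j,\qquad f_2=\sigma\,{\rm Im}\big[F(\lambda,\chi_j)+\mathcal E\big].\tag{17}$$

By construction ${\rm Re}[F(\lambda,\chi_j)+\mathcal E]=0$. A common zero of $f_1$ and $f_2$ is therefore a zero of $F+\mathcal E$.

At $h=\pi/2$ the trajectory has zero length, so $\chi=0$ and $f_1<0$. At $h=h_0$, (9) and (16) give $f_1>0$.

On the other two sides, consider $\alpha\pm\lambda$. By (8) and (15), it lies in $(\pi/2+\arcsin\epsilon,\ \pi+\Gamma_0)$ at $\Delta_a$, and in $(-\Gamma_0,\ \pi/2-\arcsin\epsilon)$ at $\Delta_b$. By (7), $|F(\lambda,\chi_j)|>\epsilon$ on both sides, so $f_2\ne0$ there.

This remains true while $\mathcal E$ is scaled continuously to zero in (17). At $\mathcal E=0$ we have $f_2=\cos(\alpha+\sigma\lambda)$. Hence $f_2<0$ at $\Delta_a$ and $f_2>0$ at $\Delta_b$.

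The Poincaré–Miranda theorem [10] states that two continuous functions on a rectangle have a common zero if one has opposite signs on one pair of opposite sides and the other has opposite signs on the remaining pair. It applies here. The zero has $(j-1)\pi<\chi<j\pi$, so different $j$ give different points. This proves the criterion.

To deduce Result 2, take $\mathcal E=0$, $\epsilon=0$ and $h_0=0$. From (2),

$$\cot(\vartheta_c-\vartheta_s)=\frac{\Delta^2-\Delta(V_c+V_s)\cos2\theta+V_cV_s}{\Delta\,(V_c-V_s)\sin2\theta}.$$

This is smallest at $\Delta=\sqrt{V_cV_s}$, where $\vartheta_c-\vartheta_s$ equals the $\Gamma_0$ of (13). So $\Gamma\le\Gamma_0$ at all energies.

Next, $\omega^2=\Delta^2-2\Delta V\cos2\theta+V^2$ is at least $4\Delta V\sin^2\theta$, and also at least $V^2\sin^22\theta$. Hence

$$\frac{d\vartheta}{d\ln V}=\frac{Vg}{\omega^2}\le\frac12\cot\theta,\qquad \phi\ge\Phi(h)\sin2\theta .\tag{18}$$

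The first inequality gives $\Gamma\le\Gamma_0$ in the non-monotonic case. The second, with (14), gives (16).

Finally, $\Gamma\to0$ both for $\Delta\to0$ and for $\Delta\to\infty$. In these limits $\alpha\to\pi-\tau$ and $\alpha\to2\theta-\tau$, respectively. Thus (15) holds for small $\Delta_a$ and large $\Delta_b$, and Result 2 follows.

The equations $f_1=0$ and $f_2=0$ play the roles of the phase and amplitude conditions of [5]. The new element is that (8) and (9) force them to have common solutions. For a uniform sphere, $\Delta_a$ and $\Delta_b$ can be taken arbitrarily close to the root of $\alpha=\pi/2$. The criterion then counts all total conversion points with $h>0$ exactly.

### 2.3 Three Flavours: Total Conversion in the Actual Earth

Now let $\theta=\theta_{12}$ and $\Delta=\Delta m^2_{21}/2E$. Put $D=\Delta m^2_{ee}/2E$, where $\Delta m^2_{ee}=\Delta m^2_{31}-\sin^2\theta\,\Delta m^2_{21}$. We assume

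$$0.29\le\sin^2\theta\le0.33,\qquad \sin^2\theta_{13}\le0.024,\qquad |D|\ge31\Delta .\tag{19}$$

The measured values [11] are $\sin^2\theta_{12}\simeq0.31$, $\sin^2\theta_{13}\simeq0.022$ and $|D|\simeq33\Delta$.

We express $V$, $\Delta$ and $D$ in units of $10^{-3}\,{\rm km}^{-1}$, so that $V=0.3868\,Y_e\rho$ with $\rho$ in g/cm³. The Earth is required to satisfy only three conditions:

1. $0.48\le V(r)\le2.4$.
2. The total increase of $\ln V$ in the outward direction (its positive variation) is at most $0.01$.
3. $19.8\le\Phi(0)\le20.4$.

PREM [12] belongs to this class when the ocean is replaced by crust and the electron fractions of [1] are used, $Y_e=0.467$ in the core and $0.49$ outside it. The density runs from $2.6$ to $13.09$ g/cm³, so $0.49\le V\le2.37$. The only inversion is from $3.36$ to $3.38$ g/cm³, in the upper mantle. The radial integrals of $\rho$ over the core and over the rest are $41.2$ and $13.5$, in units of $10^3$ km g/cm³, which gives $\Phi(0)\simeq20.0$.

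**Result 3.** *Assume (19) and conditions 1–3. For either mass ordering, and for any $\theta_{23}$ and CP phase, the exact three-flavour probabilities have the following zeros:*

- *$P(\nu_e\to\nu_e)=0$ at three or more distinct points $(\Delta,h)$ with $0.3\le\Delta\le12$;*
- *$P(\nu_1\to\nu_e)=0$ at three or more distinct points with $0.19\le\Delta\le4$.*

For $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$, these ranges correspond to about $16$–$630$ MeV and $48$–$1000$ MeV. At $\theta_{13}=0$ the second statement reads $P_{e2}=1$.

We prove Result 3 by writing each amplitude as $F+\mathcal E$ and checking (15) and (16).

**Separation of the third state.** We use the 1–3 rotation of [13]. Rephase the mass eigenstates so that $\nu_e=c_{13}\,a+s_{13}\,\nu_3$, where $c_{13}=\cos\theta_{13}$, $s_{13}=\sin\theta_{13}$, and

$$a=\cos\theta\,\nu_1+\sin\theta\,\nu_2,\qquad b=-\sin\theta\,\nu_1+\cos\theta\,\nu_2 .$$

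Up to a multiple of the identity, the Hamiltonian in the basis $(a,b,\nu_3)$ is

$$\begin{pmatrix}0&g/2&0\\ g/2&k&0\\0&0&D\end{pmatrix}+V\,|\nu_e\rangle\langle\nu_e| .$$

It contains neither $\theta_{23}$ nor the CP phase. We diagonalize its $(a,\nu_3)$ block by a rotation through an angle $\delta$, where

$$\tan2\delta=\frac{V\sin2\theta_{13}}{D-V\cos2\theta_{13}},\qquad |\delta|<\frac\pi4 .$$

The Hamiltonian becomes

$$\begin{pmatrix}W&\frac g2\cos\delta&0\\ \frac g2\cos\delta&k&\frac g2\sin\delta\\0&\frac g2\sin\delta&D+V-W\end{pmatrix}.\tag{20}$$

Here $W$ is the root of $p(w)=w^2-(D+V)w+DVc_{13}^2$ that vanishes at $V=0$. First-order perturbation theory gives $dW/dV=\cos^2(\theta_{13}+\delta)$, so $W$ increases with $V$. Moreover,

$$0.96\,V\le W\le V .\tag{21}$$

The upper bound is immediate. For $D<0$ the lower bound follows from $-\theta_{13}\le\delta\le0$. For $D>0$, $W$ is the smaller root, and $0.96V$ lies below the mean of the roots. The bound then follows from $p(0.96V)\ge V(0.016D-0.0384V)>0$, which holds because $V/D\le2.4/5.89$.

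Let $F$ be the two-neutrino amplitude (6) for the potential $W$. Up to a multiple of the identity, the upper block of (20) differs from the corresponding Hamiltonian (2) by a term of norm at most $g\delta^2/4$.

The coupling to the third state, including that due to the rotation of the basis, has norm at most $|d\delta/dx|+g|\delta|/2$. We let the path begin and end in vacuum, where $\delta=0$, and treat jumps as before. Define

$$\eta=\int|d\delta|+\frac g2\int|\delta|\,dx,\qquad \eta'=\frac g4\int\delta^2dx .$$

By Duhamel's formula and unitarity, the off-diagonal blocks of the evolution matrix have norm at most the value of $\eta$ accumulated so far. Inserting this into the formula once more, the coupling changes the upper block by at most $\int\eta\,d\eta=\eta^2/2$. The term inside the block changes it by at most $\eta'$.

Now remove the common phase $\exp[-\frac i2\int(W+k)dx]$. Divide the $\nu_1\to\nu_e$ amplitude by $c_{13}$, and the $\nu_e\to\nu_e$ amplitude by $c_{13}^2$. Each then has the form $F+\mathcal E$ with $\mathcal E$ continuous. With $t_{13}=\tan\theta_{13}\le0.157$,

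$$|\mathcal E|\le\begin{cases}\eta^2/2+\eta'+t_{13}\eta, & \nu_1\to\nu_e\ \ (\tau=\theta),\\[2pt] \eta^2/2+\eta'+2t_{13}\eta+t_{13}^2, & \nu_e\to\nu_e\ \ (\tau=0).\end{cases}\tag{22}$$

**Size of the remainder.** From (19),

$$0.34\Delta\le k\le0.42\Delta,\qquad 0.907\Delta\le g\le0.941\Delta,\qquad 0.568\le\theta\le0.612 .\tag{23}$$

The angle $|\delta|$ increases with $V$. Using $|\delta|\le\frac12|\tan2\delta|$ and differentiating $\tan 2\delta$, we find

$$|\delta|\le\frac{V}{2.4}\,\delta_0,\qquad \Big|\frac{d\delta}{d\ln V}\Big|\le\frac{|D|\,\delta_0}{|D|-2.4}\le1.7\,\delta_0,\qquad \delta_0\equiv\frac{0.3675}{31\Delta-2.4}.$$

Each outward increase of $V$ is counted twice in the variation on each half of the path. By condition 2, therefore,

$$\int|d\delta|\le2\delta_0+4(0.01)(1.7\delta_0)\le2.07\,\delta_0 .$$

A point at distance $t$ from the midpoint of a chord has $r\ge t$. Conditions 2 and 3 then give $\Phi(h)\le e^{0.01}\Phi(0)\le20.7$, and so

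$$\frac g2\int|\delta|\,dx\le\frac{0.941}{2}\,\frac{20.7}{2.4}\,\Delta\delta_0,\qquad \eta'\le\frac{\delta_0}{2}\cdot\frac g2\int|\delta|\,dx .$$

Both $\delta_0$ and $\Delta\delta_0$ decrease with $\Delta$. It is thus enough to evaluate the following upper bounds at $\Delta_a$.

| Channel | $\Delta_a$ | $\delta_0$ | $\frac g2\int\lvert\delta\rvert dx$ | $\eta$ | $\eta'$ | $\lvert\mathcal E\rvert$ |
|---|---|---|---|---|---|---|
| $\nu_1\to\nu_e$ | 0.19 | 0.106 | 0.082 | 0.302 | 0.005 | 0.099 |
| $\nu_e\to\nu_e$ | 0.3 | 0.054 | 0.065 | 0.177 | 0.002 | 0.099 |

We may take $\epsilon=0.1$ in both channels.

**The phase condition (16).** By (21), $0.46\le W\le2.4$. Let $\vartheta_-$ and $\vartheta_+$ be the values of $\vartheta$ at these two limits. We have $\cot\theta\le1.565$, and $d\ln W/d\ln V\le1/0.96$. By (18) and condition 2, the inversions contribute at most $0.01\cot\theta/0.96\le0.017$ to $\Gamma$. Therefore

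$$\Gamma\le\vartheta_+-\vartheta_s+0.017 .\tag{24}$$

Formula (13) with $q=2.4/0.46$ gives $\vartheta_+-\vartheta_-\le1.099$, so we can take $\Gamma_0=1.12$. Then

$$\beta(\Gamma_0)\le0.470,\qquad \cos\Gamma_0\ge0.435,\qquad \cos\tau\ge0.818 .$$

The arcsine in (16) is at most $0.285$. For $K=3$, the right side of (16) is thus below $8.61$. On the diameter, (18) and (21) give

$$\phi/2\ge\tfrac12(0.96)(19.8)(0.907)>8.62 .$$

Hence (16) holds with $h_0=0$ and $K=3$.

**The amplitude conditions (15).** By (24),

$$\alpha-\Gamma\ge2\vartheta_--\vartheta_+-\tau-0.017,\qquad \alpha+\Gamma\le\vartheta_+-\tau+0.017 .$$

Inserting (23) into $\vartheta=\pi/2+\arctan[(W-k)/g]$, we obtain the following bounds.

| Channel | Side | Angles | Consequence |
|---|---|---|---|
| $\nu_1\to\nu_e$ | $\Delta_a=0.19$ | $\vartheta_-\ge\pi-0.440,\ \ \vartheta_+\le\pi-0.071$ | $\alpha-\Gamma\ge\pi/2+0.13$ |
| $\nu_1\to\nu_e$ | $\Delta_b=4$ | $\vartheta_+\le\pi/2+0.280$ | $\alpha+\Gamma\le\pi/2-0.27$ |
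| $\nu_e\to\nu_e$ | $\Delta_a=0.3$ | $\vartheta_-\ge\pi-0.702,\ \ \vartheta_+\le\pi-0.112$ | $\alpha-\Gamma\ge\pi/2+0.26$ |
| $\nu_e\to\nu_e$ | $\Delta_b=12$ | $\vartheta_+\le\pi/2-0.147$ | $\alpha+\Gamma\le\pi/2-0.13$ |

All four margins exceed $\arcsin0.1<0.101$, so (15) holds. The criterion of Section 2.2 gives three distinct zeros in each channel, and Result 3 is proved.

The oscillograms of [6] suggest that the number of flavour conversion points is larger than three. What Result 3 adds is that at least three are exact zeros of the three-flavour amplitude. Changing the Earth model within conditions 1–3 can move them but cannot reduce their number below three.

## 3. Conclusions

For a symmetric density profile, the Earth effect depends on the profile only through the surface density and two angles, $\lambda$ and $\chi$. The total variation $\Gamma$ of $2\theta_m$ bounds $\lambda$. For $\Gamma<\pi/2$ it also bounds the departure of $\chi$ from the adiabatic half-phase.

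The first bound identifies the oscillation length resonance of [1] and the core MSW maximum as the two ends of one interval. That interval gives the sharp limit (12) for all outward-decreasing profiles. It also extends the classification of maxima in [4] from three layers to any symmetric sequence of layers.

The two bounds together prove that total conversion occurs in a fixed Earth at a fixed mixing angle. At the measured parameters, with three flavours and either ordering, there are at least three combinations of energy and Nadir angle at which a $\nu_e$ crossing the Earth disappears completely. There are also at least three at which an incident $\nu_1$ has no $\nu_e$ component on arrival. The relevant energies are mainly those of sub-GeV atmospheric neutrinos.

Our counts are lower bounds, and they assume spherical symmetry. The existence proof also requires $\Gamma<\pi/2$. This fails for core-crossing neutrinos in the 1–3 resonance region at a few GeV. Result 1 applies there in the two-neutrino approximation, but we have not proved that total conversion occurs in that region at the measured $\theta_{13}$.

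## References

[1] S. T. Petcov, Phys. Lett. B 434 (1998) 321, hep-ph/9805262.

[2] Q. Y. Liu and A. Yu. Smirnov, Nucl. Phys. B 524 (1998) 505; Q. Y. Liu, S. P. Mikheyev and A. Yu. Smirnov, Phys. Lett. B 440 (1998) 319.

[3] E. Kh. Akhmedov, Nucl. Phys. B 538 (1999) 25; E. Kh. Akhmedov and A. Yu. Smirnov, hep-ph/9910433.

[4] M. V. Chizhov and S. T. Petcov, Phys. Rev. Lett. 83 (1999) 1096, hep-ph/9903399; Phys. Rev. D 63 (2001) 073003, hep-ph/9903424.

[5] E. Kh. Akhmedov, M. Maltoni and A. Yu. Smirnov, JHEP 05 (2007) 077, hep-ph/0612285.

[6] E. Kh. Akhmedov, M. Maltoni and A. Yu. Smirnov, JHEP 06 (2008) 072, arXiv:0804.1466.

[7] F. Bernstein, Math. Ann. 60 (1905) 117; R. Osserman, Bull. Amer. Math. Soc. 84 (1978) 1182.

[8] R. Montgomery, Commun. Math. Phys. 128 (1990) 565; N. Hörnedal and O. Sönnerborn, arXiv:2305.12156.

[9] P. Boonserm and M. Visser, arXiv:1101.4014.

[10] C. Miranda, Boll. Unione Mat. Ital. (2) 3 (1940) 5; W. Kulpa, Amer. Math. Monthly 104 (1997) 545.

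[11] JUNO Collaboration, arXiv:2511.14593; I. Esteban et al., arXiv:2410.05380 and arXiv:2601.09791.

[12] A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. 25 (1981) 297.

[13] H. Minakata and S. J. Parke, JHEP 01 (2016) 180; P. B. Denton, H. Minakata and S. J. Parke, JHEP 06 (2016) 051.
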